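\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,titlesec,booktabs,natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\midd}{\,|\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\titleformat{\section}{\scshape\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection.}{1em}{}

\begin{document}
\begin{center}
\textbf{Learning personalized survival curves from time-varying covariates}\\
\textbf{at complete-data rates without modeling censoring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} Survival predictions are often updated as new covariate measurements arrive, and the same measurements often drive loss to follow-up. Existing methods for this setting typically model the censoring mechanism, model the covariate process, or limit the number of visits. We show that none of these is needed. A simple recursion turns any binary regression learner that satisfies a weak oracle inequality into an estimator of the survival function given the covariate history. It allows history-dependent right censoring and delayed entry, in discrete or continuous time. When the censoring hazard is bounded, the mean squared error is at most a constant multiple of the learner's complete-data risk bound, however irregular the censoring mechanism and the covariate process may be. This yields minimax rates over general function classes, and a Super Learner oracle inequality that uses no censoring weights. For unbounded hazards, the risk is controlled by a scalar differential equation, and we prove a nearly matching lower bound. An Osgood condition on the tail of the hazard is necessary and sufficient for uniform consistency. The usual positivity condition cannot take its place.

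\vspace{0.3cm}
\noindent\textit{Keywords:} Censoring, dynamic prediction, minimax rate, time-varying covariates, truncation

\section{Introduction}\label{sec:intro}

A patient's prognosis changes as clinical information accumulates. The natural summary is the probability of surviving past a horizon $u$, given survival to a landmark time $t$ and the covariate history at $t$. For $t=0$, this is the familiar personalized survival curve. For later $t$, it is the target of dynamic prediction. It is also the outcome nuisance function in semiparametric analyses of longitudinal studies \citep{RR92}.

Without censoring, estimating this function is a binary regression problem at each pair $(t,u)$. In real cohorts, participants enter late and leave early, and their leaving may depend on measurements taken after the landmark. A patient whose biomarker deteriorates, for example, may be more likely both to drop out and to die. Censoring is then informative given the covariates available at $t$. Even a baseline survival curve cannot be estimated consistently by a method that ignores the later measurements.

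\citet{Wolock24} asked how general-purpose machine learning can be brought to bear on survival curves. For baseline covariates, their \emph{global survival stacking} reduces the problem to a few binary regressions. They assessed it empirically and left the theory of its time grids open. Its regressions involve the censoring and entry distributions, and so may be much more complex than the survival function itself. Behind their work lies a basic question: can an ordinary regression learner be made to estimate survival curves as accurately, in order of magnitude, as it would with no censoring at all?

In this article, we answer this question affirmatively, in the harder setting of time-varying covariates. The procedure, which we call \emph{recursive survival stacking}, replaces each censored outcome by a prediction made at the moment of censoring and then refits. Our main result, Theorem~\ref{thm:main}, shows that:
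\begin{enumerate}
\item the learner's complete-data rate is retained whenever the censoring hazard is bounded;
\item no model or smoothness is required of the censoring mechanism, the entry mechanism or the evolution of the covariates;
\item the bound does not involve the number of visits, and no time grid has to be chosen;
\item unbounded hazards are covered as well, under a tail condition that cannot be weakened.
\end{enumerate}
The article proceeds as follows. We first review related work. Section~\ref{sec:methods} describes the data, the identification result and the estimator. Section~\ref{sec:results} gives the risk bounds and their converses, and Section~\ref{sec:discussion} discusses their scope. All proofs are in the Appendix.

\subsection{Review of related work}

With baseline covariates only, hazard regression avoids modeling censoring \citep{ABGK93}. With internal time-varying covariates, the hazard no longer determines the survival prediction, since the future of the covariates also matters. Joint models supply that future through a model for the covariate process \citep{Riz12}. Landmarking \citep{vH07} avoids such a model, but treats censoring as independent given the information at the landmark. \citet{Sand26} proved consistency of a boosted version. Ensembles of dynamic predictions have been studied by \citet{RT24} and, in simulations that include informative censoring, by \citet{vG26}.

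Inverse probability weighting handles history-dependent censoring, but requires an estimate of its hazard \citep{RR92}. Sequential regression \citep{BR05} instead regresses backward, one visit at a time. An oracle inequality with leading constant $K$, applied at each of $k$ visits, then gives a factor $K^k$. Sequentially doubly robust estimators combine the two approaches \citep{Luedtke17}. Closest to our problem is the work of \citet{Qiu25}. They allow continuous event times and covariates measured at a fixed finite set of visits, and they estimate outcome and censoring nuisances between visits. \citet{Ohl26} regress backward over the number of recorded events and use censoring weights. We are not aware of an earlier guarantee of complete-data rates, for general learners and continuously evolving covariates, that requires no censoring model.

The imputation step is not new. It goes back to \citet{Efron67} and \citet{BJ79}, and it is a form of the tree-backup return of \citet{Precup00}. Temporal-difference methods for survival data have been proposed by \citet{MR22} and \citet{Yan26}. In off-policy evaluation, a correctly specified value function class is in general not enough for efficient learning, even with good coverage \citep{Foster22,Jia24}. One remedy is to estimate occupancy weights \citep{vdLK25}. Our analysis instead uses the fact that errors pass only through censoring times, which makes the error recursion of Volterra type. A similar mechanism prevents errors from accumulating in regression schemes for backward stochastic differential equations \citep{BD07,GT16}. We also borrow the comparison argument of \citet{Bihari56} and the exponential weights of \citet{Bielecki56}.

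\section{Materials and methods}\label{sec:methods}

\subsection{Ideal data and parameter of interest}

Let $T\in(0,\infty)$ be the event time, and let $X_t$ be the covariate information at time $t$. It takes values in a standard Borel space $\X$ and may be the whole path up to $t$. We write $P^*$ for the population distribution and fix a maximal horizon $\tau<\infty$. The parameter of interest is
\[
S(u\midd t,x):=P^*(T>u\midd T>t,X_t=x),\qquad 0\le t<u\le\tau .
\]
If $X_t=X$ for all $t$, then $S(u\midd 0,x)$ is the parameter of \citet{Wolock24}.

Let $W\ge0$ be the entry time and $C>0$ the censoring time. Set $Y:=\min\{T,C\}$ and $\Delta:=\I(T\le C)$. An individual is sampled if $W\le Y$, in which case we observe
\[
O:=\big(W,Y,\Delta,(X_t)_{W\le t\le Y}\big).
\]
The data are $n\ge2$ independent copies of $O$ from $P:=P^*(\,\cdot\midd W\le Y)$. Expectations without a star refer to $P$.

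Let $R_t:=\I(W\le t<Y)$ and $p_t:=E[R_t]$, and let $Q_t$ be the law of $X_t$ given $R_t=1$. We measure error at landmark $t$ by
\[
\|h\|_t^2:=E[R_t\,h(X_t)^2]=p_t\|h\|_{Q_t}^2 ,
\]
where $\|\cdot\|_Q$ is the $L^2(Q)$ norm. Without delayed entry, $\|\cdot\|_0$ is the population $L^2$ norm for baseline covariates. When the horizon $u$ is fixed, $\|f-S\|_t$ stands for $\|f(t,\cdot)-S(u\midd t,\cdot)\|_t$. Learners are assumed jointly measurable in all their arguments, and function classes pointwise separable.

\subsection{Identification}

Let $(\G_t)$ be a filtration satisfying the usual conditions, for which $X$ is progressively measurable and $T,C,W$ are stopping times.

\begin{itemize}
\item[] \textit{Assumption A:} For each $u\le\tau$, the process equal to $V_t:=\I(T>t)S(u\midd t,X_t)$ for $t<u$, and to $V_t:=\I(T>u)$ for $t\ge u$, is a right-continuous $(\G_t)$-martingale under $P^*$.
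\end{itemize}
This says that, once $X_t$ is known, the past of the entry and censoring processes adds nothing to the prognosis. It is a form of coarsening at random \citep{GLR97}, and it lets censoring depend on the evolving history. For baseline covariates, it follows from independence of $T$ and $(C,W)$ given $X$.

Our second assumption limits how strongly censoring can concentrate on a small part of the risk set. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0<\omega(1)$. We extend it by $\omega(a):=\omega(1)$ for $a>1$.

\begin{itemize}
\item[] \textit{Assumption B:} There are a modulus $\omega$ and a measure $H$ on $(0,\tau)$, of total mass $\alpha<\infty$, such that for every measurable $\varphi$ with values in $[0,1]$,
\begin{equation}\label{eq:B}
E\big[\I(\Delta=0,\,W<Y<\tau)\,\varphi(Y,X_Y)\big]\le\int\omega\big(E[R_s\,\varphi(s,X_s)]\big)\,H(ds).
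\end{equation}
\end{itemize}
If censoring has hazard $\lambda_s=\lambda(s,X_s)$ among those under observation, the left side is $\int_0^\tau E[R_s\lambda_s\varphi(s,X_s)]\,ds$. A bound $\lambda_s\le\ell$ then gives $\omega(a)=a$ and $\alpha=\ell\tau$. If dropout occurs at fixed visits, with odds at most $o_k$ at visit $k$ given the covariates, then $\omega(a)=a$ and $\alpha=\sum_ko_k$. Table~\ref{tab:moduli} gives examples with unbounded hazards. They follow from Jensen's inequality under the probability measure proportional to $R_s\varphi(s,X_s)\,dP$.

Fix a horizon $u$. For a candidate $f:[0,u)\times\X\to[0,1]$, define the completed outcome and its regression function by
\begin{align*}
Z_u(f)&:=\I(T>u,\,C\ge u)+\I(\Delta=0,\,Y<u)\,f(Y,X_Y),\\
g_f(t,x)&:=E[Z_u(f)\midd R_t=1,X_t=x].
\end{align*}
The first indicator is observable, since it equals $\I(Y>u)+\I(Y=u,\Delta=0)$.

\begin{lemma}\label{lem:id}
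Under Assumptions A and B, for every candidate $f$ and every $t<u$,
\begin{equation}\label{eq:volterra}
\|g_f-S\|_t^2\le\int_{(t,u)}\omega\big(\|f-S\|_s^2\big)\,H(ds).
\end{equation}
\end{lemma}

Thus $S$ is a fixed point of $f\mapsto g_f$. It is the only one, up to null sets, under Osgood's condition
\begin{equation}\label{eq:osgood}
\int_0^1\frac{da}{\omega(a)}=\infty ;
\end{equation}
see Section~\ref{app:main}. The map $f\mapsto g_f$ depends on the unknown censoring mechanism and covariate dynamics, so $g_f$ may be too irregular to learn. We will never need to learn it. Its distance from $S$ involves only errors at strictly later times, and that is enough.

\subsection{Estimation procedure}

A \emph{learner} maps a sample of pairs in $\X\times\{0,1\}$ to a function $\X\to[0,1]$. It may depend on $(t,u)$, and it returns $1/2$ on an empty sample. Algorithm~\ref{alg:main} applies a learner to folds of increasing size.

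\begin{algorithm}[h]
\caption{Recursive survival stacking at horizon $u$}\label{alg:main}
\begin{algorithmic}[1]
\State Let $J$ be the largest integer with $J(J+1)\le n$. Form disjoint folds $1,\dots,J$ of sizes $n_j:=\lfloor n/\{j(j+1)\}\rfloor$, without looking at the data.
\State Set $\hat S_{J+1}\equiv1/2$.
\For{$j=J,J-1,\dots,1$}
\State For each participant $i$ in fold $j$, draw $B_i\sim\mathrm{Bernoulli}\{Z_{u,i}(\hat S_{j+1})\}$ independently.
\State For each landmark $t<u$, let $\hat S_j(t,\cdot)$ be the fit to $\{(X_{i,t},B_i): i\text{ in fold }j,\ R_{i,t}=1\}$.
\EndFor
\State Return $\hat S(u\midd t,x):=\hat S_1(t,x)$.
\end{algorithmic}
\end{algorithm}

Although $\hat S_{j+1}$ is defined at every landmark, it only has to be computed at the censoring times observed in fold $j$. The algorithm therefore uses one fit per censored participant, plus one per requested landmark. It does not need to know $H$ or $\omega$. The curve $u\mapsto\hat S(u\midd t,x)$ can be isotonized afterward without increasing its integrated squared error.

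\subsection{Constructing the constituent regressions}

Call $r$ a \emph{rate} if $r(1)\ge1$ and $m\mapsto m\,r(m)$ is nondecreasing on the positive integers. We require the learner to degrade gracefully when its labels are slightly biased.

\begin{itemize}
\item[] \textit{Assumption C:} There are $K\ge1$, $\eps\ge0$ and a rate $r$ with the following property. Let $t<u\le\tau$ with $p_t>0$, let $m\ge1$, and let $g:\X\to[0,1]$ be measurable. The fit $\hat g$ to $m$ independent pairs with $X\sim Q_t$ and $B\midd X\sim\mathrm{Bernoulli}\{g(X)\}$ satisfies
\[
E\|\hat g-S\|_t^2\le K\|g-S\|_t^2+\eps+p_t\,r(m).
\]
\end{itemize}
For $g=S(u\midd t,\cdot)$, this is a risk bound for regression with uncensored outcomes, with approximation error $\eps$ and estimation error $r(m)$. The assumption concerns ordinary binary regression only, and standard guarantees imply it. For a class $\F$, put $e(\F):=\sup_{t<u\le\tau}\inf_{f\in\F}\|f-S\|_t^2$.

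\begin{proposition}\label{prop:learners}
Assumption C holds in each of the following cases.
\begin{enumerate}
\item[(a)] The learner satisfies $E\|\hat g-g\|_{Q_t}^2\le K_0\inf_{f\in\F}\|f-g\|_{Q_t}^2+r_0(m)$ for all $g,t,m$, where $r_0$ is a rate. Any $K>(1+\sqrt{K_0})^2$ may be used, with $\eps=c\,e(\F)$ and $r=c\,r_0$, where $c$ depends only on $(K,K_0)$.
\item[(b)] In (a), $K_0=1$, $\F$ is convex and $\hat g\in\F$. Then any $K>1$ may be used.
\item[(c)] The learner averages the labels within each of $d$ fixed cells. Then $K=1$, $r(m)=d/m$ and $\eps=e(\F)$, where $\F$ consists of the functions that are constant on cells.
\item[(d)] The learner selects among $M$ learners by squared error on a held-out half of the sample, and one of them satisfies Assumption C with $(K,\eps,r)$. Then the selector satisfies it with $8K+10$, $8\eps$ and $16\,r(m)+c\log(eM)/m$, for a universal constant $c$.
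\end{enumerate}
\end{proposition}

Inequalities of type (a) are standard for least squares over splines, sparse linear models and neural networks; see, for example, Theorem 11.5 of \citet{GKKW02}. By (d), a discrete Super Learner \citep{SL07} needs only one well-behaved member in its library.

\section{Results}\label{sec:results}

\subsection{Primary risk bound}

For $\rho>0$, let $x\mapsto\Phi(x,\rho)$ be the solution of $b'=\omega(b)$ with $b(0)=\rho$. Equivalently,
\[
\int_\rho^{\Phi(x,\rho)}\frac{da}{\omega(a)}=x .
\]

\begin{theorem}\label{thm:main}
Under Assumptions A, B and C, recursive survival stacking satisfies
\begin{equation}\label{eq:main}
\sup_{0\le t<u\le\tau}E\|\hat S-S\|_t^2\le5\,\Phi\big(K\alpha,\ \eps+(1+\gamma)^2r(n)\big),
\end{equation}
where $\gamma:=\log\{\omega(\Phi(K\alpha,r(n)))/\omega(r(n))\}$ lies between $0$ and $\max\{0,\log(1/r(n))\}$. If $\omega(a)=a$, as for a bounded censoring hazard, then $\gamma\le K\alpha$ and
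\begin{equation}\label{eq:linear}
\sup_{0\le t<u\le\tau}E\|\hat S-S\|_t^2\le5e^{K\alpha}\big\{\eps+(1+K\alpha)^2r(n)\big\}.
\end{equation}
\end{theorem}

The expression $\eps+r(n)$ is the complete-data risk bound of the learner. In \eqref{eq:linear}, censoring enters only through the scalar $\alpha$, and no logarithmic factor is lost. The hazard $\lambda(s,x)$ may be any bounded measurable function of the history. No smoothness of $S$ in $t$ or $u$ is required. Refining the visit schedule, even to a continuum, leaves the bound unchanged as long as $\alpha$ is fixed.

\begin{table}[h]
\centering
\begin{tabular}{lllc}\toprule
Condition for all $s$ & $\omega(a)$ & Bound on $\min\{1,\Phi(x,\rho)\}$ & \eqref{eq:osgood} holds\\\midrule
$\lambda_s\le\ell$ & $a$ & $e^x\rho$ & yes\\
$E[R_se^{(\lambda_s/\ell)^2}]\le b_0$ & $a\sqrt{\log(b_0/a)}$ & $\rho\exp\{x\sqrt{\log(b_0/\rho)}\}$ & yes\\
$E[R_se^{\lambda_s/\ell}]\le b_0$ & $a\log(b_0/a)$ & $b_0(\rho/b_0)^{\exp(-x)}$ & yes\\
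$E[R_s(\lambda_s/\ell)^q]\le1$ & $a^{1-1/q}$ & $(\rho^{1/q}+x/q)^q$ & no\\\bottomrule
\end{tabular}
\caption{Tail conditions on the censoring hazard that imply Assumption B with $H(ds)=\ell\,ds$. Here $b_0\ge e$, $q>1$ and $\rho\le1$. Sub-Gaussian hazards preserve the exponent of the rate, whereas exponential tails reduce it.}\label{tab:moduli}
\end{table}

\subsection{Rates for general classes and libraries}

For a broad range of function classes, a learner satisfying Assumption C exists at the best rate available without censoring. Fix $u$ and a class $\F$ of functions $\X\to[0,1]$. Let $\mathcal R_n(\F,\alpha)$ be the minimax value of $\sup_{t<u}E\|\hat S-S\|_t^2$ over all distributions such that:
\begin{itemize}
\item Assumptions A and B hold, with $\omega(a)=a$ and $H$ of mass at most $\alpha$;
\item $S(u\midd t,\cdot)\in\F$ for every $t<u$.
\end{itemize}
Let $\mathcal R_n^*(\F)$ be the minimax squared $L^2(Q)$ risk in ordinary binary regression, over all regression functions in $\F$ and all designs $Q$. That problem is a submodel, so $\mathcal R_n^*(\F)\le\mathcal R_n(\F,\alpha)$. Write $N(\delta,\F)$ for the supremum over $Q$ of the $L^2(Q)$ covering number of $\F$.

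\begin{theorem}\label{thm:classes}
Let $0<\beta<1$ and $0\le\alpha<\infty$.
\begin{enumerate}
\item[(a)] If $\log N(\delta,\F)=O(\delta^{2-2/\beta})$ as $\delta\downarrow0$, then $\mathcal R_n(\F,\alpha)=O(n^{-\beta})$.
\item[(b)] For every class $\F$ with values in $[\kappa,1-\kappa]$ for some $\kappa>0$,
\[
\mathcal R_n(\F,\alpha)=O(n^{-\beta})\quad\text{if and only if}\quad\mathcal R_n^*(\F)=O(n^{-\beta}).
\]
\end{enumerate}
In both cases, the rate is attained by Algorithm~\ref{alg:main} with a suitable learner.
\end{theorem}

For example, suppose that $X_t\in[0,1]^d$ and that the functions $S(u\midd t,\cdot)$ lie in a H\"older ball of order $s$. Part (a) gives the classical rate $n^{-2s/(2s+d)}$ of \citet{Stone82}. The theorem places no structure on the transition law of $X$.

Theorem~\ref{thm:main} also lets us combine prediction rules, such as joint models or landmark models trained on separate data, without censoring weights.

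\begin{corollary}\label{cor:library}
Let $f_1,\dots,f_M$ be fixed candidates at horizon $u$, and let the learner choose among $f_1(t,\cdot),\dots,f_M(t,\cdot)$ by least squares. Under Assumptions A and B with $\omega(a)=a$, for a universal constant $c$,
\[
\sup_{t<u}E\|\hat S-S\|_t^2\le c\,e^{5\alpha}\Big\{\sup_{t<u}\min_k\|f_k-S\|_t^2+(1+\alpha)^2\,\frac{\log(eM)}{n}\Big\}.
\]
\end{corollary}

\subsection{Sharpness}

The function $\Phi$ in Theorem~\ref{thm:main} reflects the difficulty of the problem itself.

\begin{theorem}\label{thm:lower}
Let $u=\tau=1$, $\X=\{0,1,\dots,d\}$ with $1\le d\le n$, and $H(ds)=\alpha\,ds$ with $\alpha>0$. For any modulus $\omega$, the minimax value $\mathcal R_n$ of $\sup_{t<1}E\|\hat S-S\|_t^2$ under Assumptions A and B satisfies
\[
\frac1{16}\le\frac{\mathcal R_n}{\min\{1,\Phi(\alpha,d/n)\}}\le10(1+\gamma)^2 .
\]
Here $\gamma\le\log n$ in general, and $\gamma\le\alpha$ if $\omega(a)=a$. The upper bound is attained by Algorithm~\ref{alg:main} with cell averages. The lower bound holds even when the censoring distribution is known.
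\end{theorem}

For bounded hazards, the minimax risk in this model is therefore $\min\{1,e^\alpha d/n\}$ up to a factor of order $(1+\alpha)^2$. For exponential tails, it is $(d/n)^{\exp(-\alpha)}$ up to logarithmic factors. Since $\Phi(x,\rho)\to0$ as $\rho\downarrow0$, for $x>0$, exactly when \eqref{eq:osgood} holds, Theorems~\ref{thm:main} and~\ref{thm:lower} give a dichotomy.

\begin{corollary}\label{cor:osgood}
Fix $\omega$ and $\alpha>0$. If \eqref{eq:osgood} holds, then recursive survival stacking is uniformly consistent over all distributions satisfying Assumptions A, B and C, for any fixed $K$, $\eps=0$ and any rate $r(n)\to0$. If \eqref{eq:osgood} fails, then no estimator is uniformly consistent under Assumptions A and B, even with a single binary covariate.
\end{corollary}

The customary assumption in this literature is positivity, meaning a lower bound on the probability of complete follow-up. It suffices for identification, but it cannot replace Assumption B in Theorem~\ref{thm:main}.

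\begin{proposition}\label{prop:positivity}
For each $\eta\in(0,1)$, there is a class $\F$ of four functions with the following property. Take $u=\tau=1$ and $W=0$. Consider all distributions that satisfy Assumption A, have $S(1\midd t,\cdot)\in\F$ for all $t<1$, and have $P^*(C>1\midd T,X)\ge\eta$. For every $n$, the minimax value of $E\|\hat S-S\|_0^2$ over these distributions is at least $(1-\eta)^2/64$.
\end{proposition}

One might also hope to replace the recursion by minimization of a single observed-data loss, as in ordinary cross-validation. This fails in the simplest example. Suppose that there are no baseline covariates and that a marker $\xi\in\{1,2\}$ is revealed at time $1/2$, with probabilities $\pi_1,\pi_2>0$. The participant then stays in the study with probability $G_\xi\in(0,1]$. Independently given $\xi$, $T=2$ with probability $\theta_\xi\in(0,1)$, and $T=1$ otherwise. At horizon $1$, the true prediction vector is $v=(\pi\cdot\theta,\theta_1,\theta_2)$.

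\begin{proposition}\label{prop:loss}
Let $L(v,O)$ be a real-valued loss whose expectation is minimized by the true prediction vector for every $(\pi,G,\theta)$. Then, for every $(\pi,G,\theta)$, the expected loss of $(v_0,\theta_1,\theta_2)$ is the same for all $v_0$ strictly between $\theta_1$ and $\theta_2$.
\end{proposition}

Thus a loss that is proper for every censoring mechanism cannot distinguish the correct baseline prediction from incorrect ones.

\subsection{Computational considerations}\label{sec:pooled}

As in global survival stacking, time can be included as a feature, so that one fit serves all landmarks and horizons. Suppose that $\omega(a)=a$ and that valid $H$ and $K$ are known. Let $\mu_0$ and $\nu$ be probability distributions on the landmarks and horizons of interest, and set
\[
\mu(ds):=\mu_0(ds)+4K\exp\{4KH((0,s))\}\,H(ds).
\]
Modify Algorithm~\ref{alg:main} to use $J:=\lfloor\log_2n\rfloor$ folds of sizes $n_j:=\lfloor n/2^j\rfloor$. Each participant independently draws one pair $(t,u)$ from the normalization of $\mu\otimes\nu$. If $t<u$ and $R_t=1$, the participant contributes a row with features $(t,u,X_t)$ and a $\mathrm{Bernoulli}\{Z_u(\hat S_{j+1})\}$ label. The rows of fold $j$ are stacked and fitted once to give $\hat S_j$. Let $Q$ be the law of the features of a row.

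\begin{theorem}\label{thm:pooled}
Suppose that Assumptions A and B hold with $\omega(a)=a$. Suppose also that, for every regression function $g$, the fit to $m$ rows satisfies $E\|\hat g-S\|_Q^2\le K\|g-S\|_Q^2+r(m)$ for a rate $r$. Then
\[
\iint_{t<u}E\|\hat S-S\|_t^2\,\mu_0(dt)\,\nu(du)\le12\,e^{4K\alpha}\,r(n).
\]
\end{theorem}

All the curves are obtained from at most $\log_2n$ fits, with at most $n$ rows in total. The benchmark $r(n)$ is now the risk of the pooled learner, whose features include time. The result suggests a design rule for stacking: late landmarks should be oversampled, because early predictions are built from them.

\section{Discussion}\label{sec:discussion}

We have shown that survival curves can be learned at complete-data rates by ordinary binary regression, even when censoring responds to continuously evolving covariates. The learner has to approximate the survival prediction at each landmark, just as it would with complete data. Nothing else has to be learnable. If only the baseline prediction were assumed simple, the obstruction of \citet{RR97} would apply.

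The upper bounds use only that the outcome is bounded and that its conditional expectation is a martingale. The same arguments therefore apply to cumulative incidences under competing risks and to restricted mean survival times.

Several limitations remain. The constant in \eqref{eq:linear} is exponential in $K\alpha$. Theorem~\ref{thm:lower} shows that the factor $e^\alpha$ is necessary, but we do not know whether a reduction to general learners must pay for $K$ in the exponent. The lower bound is a worst-case statement, and particular classes may admit faster rates under unbounded hazards. Assumption B excludes dropout that is concentrated at participant-specific random times recorded in $X_t$. Our proofs use sample splitting, and we have not studied numerical performance. Confidence bands, right truncation and interval censoring are not addressed here.

\newpage
\setcounter{section}{0}
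\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Details of identification result}\label{app:id}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
Fix $t<u$, and let $\sigma:=\max\{t,\min(C,u)\}$. This is a bounded stopping time, so $E^*[V_\sigma\midd\G_t]=V_t$ by optional sampling.

On $\{R_t=1\}$, we have $\sigma=\min(C,u)$. If $C\ge u$, then $V_\sigma=\I(T>u)$. If $C<u$, then $V_\sigma=\I(T>C)S(u\midd C,X_C)$. In both cases, $V_\sigma=Z_u(S)$. The event $\{R_t=1\}$ belongs to $\G_t$ and is contained in the sampling event $\{W\le Y\}$. Therefore
\[
E[Z_u(S)\midd R_t=1,X_t]=S(u\midd t,X_t).
\]
Conditional Jensen's inequality now gives
\begin{equation}\label{eq:jensen}
\|g_f-S\|_t^2\le E\big[R_t\,\I(\Delta=0,\,Y<u)\,\{f(Y,X_Y)-S(u\midd Y,X_Y)\}^2\big].
\end{equation}
Since $R_t=1$ implies $W<Y$ and $t<Y$, we may apply \eqref{eq:B} to
\[
\varphi(s,x)=\I(t<s<u)\{f(s,x)-S(u\midd s,x)\}^2 .
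\]
As $\omega(0)=0$, this yields \eqref{eq:volterra}.
\end{proof}

\section{Proof of the primary risk bound}\label{app:main}

The first lemma allows $H$ to have atoms.

\begin{lemma}\label{lem:clock}
Let $H$ be a finite measure on $I=(t,u)$, and let $\psi\ge0$ be nondecreasing. Then
\[
\int_I\psi\big(H((s,u))\big)\,H(ds)\le\int_0^{H(I)}\psi(y)\,dy .
\]
The same holds with $H((t,s))$ in place of $H((s,u))$.
\end{lemma}
\begin{proof}
For $y\ge0$, the set $\{s\in I:H((s,u))>y\}$ is an initial segment of $I$. Each of its points satisfies $H((t,s])<H(I)-y$, so the set has measure at most $(H(I)-y)^+$. The image of $H$ under $s\mapsto H((s,u))$ is thus stochastically smaller than Lebesgue measure on $[0,H(I)]$, and has the same mass. This proves the first claim. The second follows by reversing time.
\end{proof}

The next lemma shows that shrinking the folds, from the last round back to the first, costs little.

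\begin{lemma}\label{lem:recursion}
Let $r>0$, $\eps\ge0$, $x_0\ge0$ and $c_j:=2j(j+1)r$. Let $h_1,\dots,h_{J+1}$ be nonnegative measurable functions on $[0,x_0]$ with $h_{J+1}\le c_{J+1}$ and
\[
h_j(x)\le\eps+c_j+\int_0^x\omega(h_{j+1}(y))\,dy,\qquad 1\le j\le J .
\]
Put $\gamma:=\log\{\omega(\Phi(x_0,r))/\omega(r)\}$. Then
\[
h_1(x_0)\le5\,\Phi\big(x_0,\eps+(1+\gamma)^2r\big).
\]
Moreover, $0\le\gamma\le\max\{0,\log(1/r)\}$, and $\gamma\le x_0$ if $\omega(a)=a$ on $[0,1]$.
\end{lemma}
\begin{proof}
Let $\omega'$ denote the right derivative of $\omega$, which is nonnegative and nonincreasing. For any $\rho>0$, the substitution $a=\Phi(y,\rho)$ gives
\begin{equation}\label{eq:Gamma}
\int_0^{x_0}\omega'(\Phi(y,\rho))\,dy=\log\frac{\omega(\Phi(x_0,\rho))}{\omega(\rho)}\le\log\frac{\Phi(x_0,\rho)}{\rho}.
\end{equation}
The inequality holds because $\omega(a)/a$ is nonincreasing. The left side is nonincreasing in $\rho$ and equals $\gamma$ at $\rho=r$. It is at most $x_0$ if $\omega(a)=a$ on $[0,1]$. Also, $\omega\le\omega(1)$ and $\omega(r)\ge\min\{r,1\}\,\omega(1)$. The bounds on $\gamma$ follow.

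Now set $\rho:=\eps+(1+\gamma)^2r$, $b(x):=\Phi(x,\rho)$ and $d_j:=(h_j-b)^+$. Concavity gives $\omega(h_{j+1})\le\omega(b)+\omega'(b)\,d_{j+1}$. Since $b(x)=\rho+\int_0^x\omega(b(y))\,dy$ and $\rho\ge\eps$,
\[
d_j(x)\le c_j+\int_0^x\omega'(b(y))\,d_{j+1}(y)\,dy,\qquad d_{J+1}\le c_{J+1}.
\]
Put $\Gamma:=\int_0^{x_0}\omega'(b(y))\,dy$. Iterating the inequality and integrating over ordered simplices,
\[
d_1(x_0)\le\sum_{k=0}^{J}c_{k+1}\frac{\Gamma^k}{k!}\le2r(\Gamma^2+4\Gamma+2)e^\Gamma\le4r(1+\Gamma)^2e^\Gamma .
\]
Since $\rho\ge r$, we have $\Gamma\le\gamma$. By \eqref{eq:Gamma}, $e^\Gamma\le b(x_0)/\rho$. Hence $d_1(x_0)\le4b(x_0)$, and so $h_1(x_0)\le5b(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u$, and let $a_j(t):=E\|\hat S_j-S\|_t^2$, where the expectation covers the data and the randomization. Fix $j\le J$ and $t<u$. If $p_t=0$, then $a_j(t)=0$, so assume $p_t>0$.

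The function $f:=\hat S_{j+1}$ is independent of fold $j$. Condition on $f$ and on the set of participants in that fold with $R_t=1$. Their number $N$ has the $\mathrm{Binomial}(n_j,p_t)$ distribution. Their pairs $(X_{i,t},B_i)$ are independent, with design $Q_t$ and regression function $g_f(t,\cdot)$. By Assumption C, the conditional risk is at most
\[
K\|g_f-S\|_t^2+\eps+p_t\,r(\max\{N,1\}).
\]
This also holds when $N=0$, since $r(1)\ge1$.

Because $m\,r(m)$ is nondecreasing, $r(\max\{N,1\})\le2n\,r(n)/(N+1)$. For a binomial variable, $E[1/(N+1)]\le1/\{(n_j+1)p_t\}$. Therefore
\begin{equation}\label{eq:binomial}
p_t\,E\big[r(\max\{N,1\})\big]\le\frac{2n\,r(n)}{n_j+1}\le2j(j+1)\,r(n).
\end{equation}
Apply Lemma~\ref{lem:id} to $f$, take expectations, and use Jensen's inequality for the concave function $\omega$. We obtain
\[
a_j(t)\le\eps+2j(j+1)\,r(n)+K\int_{(t,u)}\omega(a_{j+1}(s))\,H(ds).
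\]

For $0\le x\le K\alpha$, define
\[
h_j(x):=\sup\{a_j(t):0\le t<u,\ KH((t,u))\le x\},
\]
with $\sup\emptyset=0$. These functions are nondecreasing, and $a_{j+1}(s)\le h_{j+1}(KH((s,u)))$. Lemma~\ref{lem:clock}, applied to the measure $KH$, shows that they satisfy the recursion of Lemma~\ref{lem:recursion} with $r=r(n)$ and $x_0=K\alpha$. The terminal condition holds too. Indeed, $(J+1)(J+2)>n$ and $r(n)\ge1/n$, so $h_{J+1}\le1\le c_{J+1}$.

Since $h_1(K\alpha)=\sup_ta_1(t)$, Lemma~\ref{lem:recursion} gives \eqref{eq:main}. If $\omega(a)=a$, then $\Phi(x,\rho)\le e^x\rho$ and $\gamma\le K\alpha$, which gives \eqref{eq:linear}.
\end{proof}

The same argument proves uniqueness of the fixed point. Suppose that $\|g_f-f\|_t=0$ for all $t<u$, and let $h(x):=\sup\{\|f-S\|_t^2:H((t,u))\le x\}$. Lemmas~\ref{lem:id} and~\ref{lem:clock} give $h(x)\le\int_0^x\omega(h(y))\,dy$. For any $r\in(0,1)$, Lemma~\ref{lem:recursion} applies with every $h_j=h$ and $J$ large. It yields $h(\alpha)\le5\,\Phi(\alpha,r\log^2(e/r))$, which tends to zero with $r$ under \eqref{eq:osgood}.

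\section{Details on the constituent regressions}\label{app:learners}

We use two results from \citet{GKKW02}. They are stated there for Euclidean covariates, and they extend to standard Borel spaces by Borel isomorphism.

\begin{itemize}
\item[(F1)] (Theorem 7.1.) Let $\hat g$ minimize the empirical squared error on $m$ pairs among $M$ functions $f_k:\X\to[0,1]$ that are fixed or trained on independent data. For each $\zeta>0$, there is a constant $c_\zeta$ such that
\[
E\|\hat g-g\|_Q^2\le(1+\zeta)\,E\min_k\|f_k-g\|_Q^2+c_\zeta\log(eM)/m .
\]
\item[(F2)] (Theorem 11.2.) Let $\mathcal H$ be a class of functions bounded in absolute value by $1$, and let $\hat Q$ be the empirical measure of $m$ draws from $Q$. For universal constants $c',c''>0$ and all $y>0$,
\[
P\big(\exists h\in\mathcal H:\|h\|_Q>2\|h\|_{\hat Q}+y\big)\le3N(c'y,\mathcal H)\exp(-c''my^2).
\]
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:learners}]
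We work in $L^2(Q_t)$ and multiply by $p_t$ at the end. Put $\delta:=\inf_{f\in\F}\|f-S\|$.

(a) By Minkowski's inequality,
\[
(E\|\hat g-S\|^2)^{1/2}\le(1+\sqrt{K_0})\|g-S\|+\sqrt{K_0}\,\delta+\sqrt{r_0(m)} .
\]
Square both sides, and use $(a+b)^2\le(1+\zeta)a^2+(1+1/\zeta)b^2$ with $\zeta$ small.

(b) Let $\Pi$ be the projection onto the closure of $\F$. Convexity gives $\|\hat g-\Pi g\|^2\le\|\hat g-g\|^2-\|\Pi g-g\|^2$, so $E\|\hat g-\Pi g\|^2\le r_0(m)$. Since $\Pi$ is nonexpansive, $\|\Pi g-S\|\le\|g-S\|+\delta$. Conclude as in (a).

(c) Let $\Pi$ be the averaging operator on cells. In a cell with $N\ge1$ observations, the estimate is unbiased for $\Pi g$, with variance at most $1/(4N)\le1/(N+1)$. In an empty cell, the squared error is at most $1=1/(N+1)$. A cell of probability $q$ has $q\,E[1/(N+1)]\le1/m$. Hence $E\|\hat g-S\|^2\le\|\Pi g-S\|^2+d/m$. By orthogonality, $\|\Pi g-S\|^2\le\|g-S\|^2+\delta^2$.

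(d) The case $m=1$ is trivial. Otherwise, train on $\lceil m/2\rceil$ pairs, and let $\hat g_1$ be the fit of the well-behaved member. By (F1) with $\zeta=1$ and two triangle inequalities,
\[
E\|\hat g-S\|^2\le8E\|\hat g_1-S\|^2+10\|g-S\|^2+c\log(eM)/m .
\]
Apply Assumption C to $\hat g_1$, and note that $r(\lceil m/2\rceil)\le2r(m)$.
\end{proof}

Corollary~\ref{cor:library} follows from \eqref{eq:linear}. At each landmark, apply (F1) with $\zeta=1/5$ and the argument for part (a), and note that $(1+\sqrt{6/5})^2<5$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Write $q:=2/\beta-2>0$. The two regression arguments below follow \citet{RST17} and \citet{YB99}, respectively.

(a) Given $m\ge2$ pairs, put $\delta:=m^{-\beta/2}$, so that $\delta^{-q}=m\delta^2$. Let $\hat Q$ be the empirical design of the first half of the sample. Choose a maximal $\delta$-separated subset of $\F$ in $L^2(\hat Q)$. Its log-cardinality is $O(\delta^{-q})$. Select from it by least squares on the second half.

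Since $S(u\midd t,\cdot)\in\F$, the subset contains some $f^*$ with $\|f^*-S\|_{\hat Q}\le\delta$. Apply (F2) to $\F-S$. For a large constant $c$ and all $y\ge c\delta$, the entropy term is dominated by the exponential term, and
\[
P(\|f^*-S\|_{Q_t}>2\delta+y)\le3\exp(-my^2/c).
\]
Integrating gives $E\|f^*-S\|_{Q_t}^2=O(\delta^2)$. By (F1) with $\zeta=1$ and two triangle inequalities,
\[
E\|\hat g-S\|_{Q_t}^2\le10\|g-S\|_{Q_t}^2+O(m^{-\beta}),
\]
with constants depending only on $\F$ and $\beta$. Thus Assumption C holds at horizon $u$ with $K=10$, $\eps=0$ and $r(m)$ a multiple of $m^{-\beta}$. Now apply \eqref{eq:linear}.

(b) Take $X_t=X$, $W=0$, $C=\infty$ and $T\in\{u,2u\}$. This embeds binary regression in the model and proves the ``only if'' direction.

Conversely, suppose that for every $m$ some estimator has risk at most $cm^{-\beta}$, uniformly over $\F$ and $Q$. Fix $Q$, $\delta\le1$ and $f_0\in\F$. Let $f_1,\dots,f_M\in\F$ be more than $\delta$ apart and within $2\delta$ of $f_0$ in $L^2(Q)$. Take $m:=\lceil(8c/\delta^2)^{1/\beta}\rceil$. By Markov's inequality, the nearest $f_k$ to the estimate is correct with probability at least $1/2$.

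The Kullback--Leibler divergence of the $m$-sample law under $f_k$ from that under $f_0$ is at most $4m\delta^2/\{\kappa(1-\kappa)\}$. Fano's inequality therefore gives
\[
\log M\le\frac{8m\delta^2}{\kappa(1-\kappa)}+2\log2\le c_1\delta^{-q},
\]
where $c_1$ does not depend on $Q$, $\delta$ or $f_0$. So the part of $\F$ in any $2\delta$-ball centered in $\F$ is covered by $\exp(c_1\delta^{-q})$ balls of radius $\delta$ centered in $\F$. Starting from radius $1$ and halving $k$ times,
\[
\log N(2^{-k},\F)\le c_1\sum_{i=1}^k2^{iq}=O(2^{kq}).
\]
Part (a) completes the proof.
\end{proof}

\section{Details of sharpness results}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Upper bound.} Proposition~\ref{prop:learners}(c) gives $K=1$, $\eps=0$ and $r(m)=(d+1)/m\le2d/m$. For $c\ge1$, we have $\omega(ca)\le c\,\omega(a)$, and a change of variable then gives $\Phi(x,c\rho)\le c\,\Phi(x,\rho)$. By Theorem~\ref{thm:main}, the risk is at most $10(1+\gamma)^2\Phi(\alpha,d/n)$. It is also at most $1$.

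\emph{Lower bound.} Put $b:=\min\{1,\Phi(\alpha,d/n)\}\ge d/n$. Let $w$ start from $w(0)=b$ and solve $w'=-\alpha\,\omega(w)$ until it reaches $d/n$, after which it stays constant. By the choice of $b$, we have $w(1)=d/n$.

Let $W=0$ and $X_t=X$, where $X$ takes each of the values $1,\dots,d$ with probability $b/d$ and equals $0$ otherwise. Given $X=x$, let $T=1+\theta_x$, with $\theta_x\in\{0,1\}$ and $\theta_0=0$. Participants with $X=0$ are never censored. For the others, independently of their value of $X$, let $P^*(C>s\midd X)=w(s)/b$ for $s\le1$, with the remaining mass at infinity. Assumption A holds, with $S(1\midd t,x)=\theta_x$.

To check Assumption B, let $\bar\varphi(s)$ be the average of $\varphi(s,x)$ over $x=1,\dots,d$. The left side of \eqref{eq:B} equals $\int_0^1-w'(s)\bar\varphi(s)\,ds$. By concavity,
\[
-w'(s)\,\bar\varphi(s)\le\alpha\,\omega(w(s))\,\bar\varphi(s)\le\alpha\,\omega\big(w(s)\bar\varphi(s)\big)\le\alpha\,\omega\big(E[R_s\varphi(s,X)]\big).
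\]

Give $\theta_1,\dots,\theta_d$ independent $\mathrm{Bernoulli}(1/2)$ priors. A participant falls in cell $x\ge1$ and is uncensored with probability $1/n$. With probability $(1-1/n)^n\ge1/4$, no participant does so. On this event, $\theta_x$ has posterior variance $1/4$. The Bayes risk at $t=0$ is thus at least $d\cdot(b/d)\cdot(1/16)=b/16$. The censoring distribution was fixed throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positivity}]
The construction hides the censoring mechanism in cells that are rarely seen twice, in the spirit of \citet{RR97}. Put $\kappa:=(1-\eta)/2$ and $\delta:=\kappa/\{4(1-\kappa)\}\le1/4$. Fix a large integer $D$, and let $t_k:=k/(D+2)$. The parameters are signs $e,\sigma_1,\dots,\sigma_D\in\{-1,1\}$. Write $\theta:=1/2+e\delta$.

A participant has a baseline label $U$, uniform on $\{1,\dots,D\}$. At time $t_U$, a uniform sign $\xi$ is revealed. At time $t_{U+1}$, a variable $Z\sim\mathrm{Bernoulli}(\theta+\sigma_U\xi/4)$ is revealed. The event time is $T=1+Z$. The state $X_t$ records $U$, together with one of three phases:
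\begin{center}
``early'' for $t<t_U$;\qquad ``active, $\xi$'' for $t_U\le t<t_{U+1}$;\qquad ``late, $Z$'' for $t\ge t_{U+1}$.
\end{center}
Independently of $Z$ given $(U,\xi)$, the participant is never censored with probability
\[
G:=1-\kappa-e\kappa\sigma_U\xi\in[\eta,1].
\]
Otherwise, censoring occurs at $t_U$, after $\xi$ has been recorded. Positivity and Assumption A hold.

In the three phases, $S(1\midd t,\cdot)$ equals $\theta$, $\theta+\sigma_U\xi/4$ and $Z$, respectively. At each time $t$, at most one label can be active. So $S(1\midd t,\cdot)$ may be taken from the four functions indexed by $(e,\sigma)\in\{-1,1\}^2$ that take the values $1/2+e\delta$, $1/2+e\delta+\sigma\xi/4$ and $Z$ in the three phases. This class does not depend on $t$ or $D$.

Give all the signs independent uniform priors. Given $(e,U,\xi)$, averaging over $\sigma_U$ gives
\[
P(C=\infty)=1-\kappa,\qquad P(C=\infty,\,Z=1)=(1-\kappa)\Big(\frac12+e\delta\Big)-\frac{e\kappa}{4}=\frac{1-\kappa}{2}.
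\]
Neither probability depends on $e$. If the $n$ labels are distinct, the participants involve independent signs $\sigma_U$, so the data are independent of $e$. This event has probability at least $1-n^2/D$. Since $S(1\midd0,\cdot)=1/2+e\delta$, the Bayes risk at $t=0$ is at least $(1-n^2/D)\delta^2$. Let $D\to\infty$, and note that $\delta\ge(1-\eta)/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Let $c_x(v)$ be the loss of a censored participant with marker $x$. Let $l_x(v,\theta_x)$ be the expected loss of an uncensored one. The expected loss is
\[
\sum_{x=1}^2\pi_x\big\{(1-G_x)\,c_x(v)+G_x\,l_x(v,\theta_x)\big\}.
\]
By continuity in $G$, the true vector remains a minimizer for all $G\in[0,1]^2$. Call $v$ attainable if it is the true vector for some $(\pi,\theta)$.

Take $G=(0,0)$. The vector $v^*:=(1/2,1/2,1/2)$ is true for every $\pi$ when $\theta=(1/2,1/2)$. Hence $\pi\cdot\{c(v)-c(v^*)\}\ge0$ for all $\pi$ and $v$. If $v$ is attainable, equality holds at some $\pi$ in the interior of the simplex. This forces $c(v)=c(v^*)$.

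Next take $G_x=1$ and the other coordinate zero. Let $v$ and $v'$ be attainable, with the same last two coordinates $\theta$. Each of them is the true vector for some $\pi$, and $c(v)=c(v')$. Hence $l_x(v,\theta_x)\le l_x(v',\theta_x)$, and also the reverse inequality holds. It follows that $v$ and $v'$ have the same expected loss under $(\pi,G,\theta)$ for every $\pi$ and $G$. Finally, $(v_0,\theta_1,\theta_2)$ is attainable whenever $v_0$ lies strictly between $\theta_1$ and $\theta_2$.
\end{proof}

\section{Details of the pooled procedure}\label{app:pooled}

\begin{proof}[Proof of Theorem~\ref{thm:pooled}]
Lemma~\ref{lem:clock} gives $\mu([0,s))\le\exp\{4KH((0,s))\}$. Consequently, the total mass $|\mu|$ is at most $e^{4K\alpha}$, and
\begin{equation}\label{eq:weight}
\mu([0,s))\,H(ds)\le\frac{1}{4K}\,\mu(ds).
\end{equation}
Let $p$ be the probability that a participant contributes a row. If $p=0$, there is nothing to prove. Otherwise, for a function $h$ of $(t,u,x)$, define
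\[
\|h\|_\mu^2:=\iint_{t<u}\|h(t,u,\cdot)\|_t^2\,\mu(dt)\,\nu(du)=|\mu|\,p\,\|h\|_Q^2 .
\]

Let $f$ be a candidate, and let $g_f$ be the regression function of the rows labeled using $f$. Integrate \eqref{eq:jensen} over $(t,u)$, and note that $\int R_t\,\mu(dt)\le\I(W<Y)\,\mu([0,Y))$. Since $\omega$ is linear on $[0,1]$, inequality \eqref{eq:B} extends by scaling to all bounded $\varphi\ge0$. Together with \eqref{eq:weight}, this gives
\[
\|g_f-S\|_\mu^2\le\int\!\!\int_{(0,u)}\mu([0,s))\,\|f-S\|_s^2\,H(ds)\,\nu(du)\le\frac{1}{4K}\|f-S\|_\mu^2 .
\]

Put $a_j:=E\|\hat S_j-S\|_\mu^2$. Condition on $\hat S_{j+1}$ and on the set of rows, as in the proof of Theorem~\ref{thm:main}. The first inequality in \eqref{eq:binomial}, with $p$ in place of $p_t$, and the bound $n/(n_j+1)\le2^j$ give
\[
a_j\le\tfrac14a_{j+1}+2^{j+1}|\mu|\,r(n),\qquad a_{J+1}\le|\mu| .
\]
Since $4^{-J}\le4/n^2\le4r(n)$,
\[
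a_1\le|\mu|\,r(n)\sum_{j\ge1}4^{1-j}\,2^{j+1}+4^{-J}|\mu|\le12\,|\mu|\,r(n).
\]
The result follows because $\mu_0\le\mu$ and $|\mu|\le e^{4K\alpha}$.
\end{proof}

\end{document}
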